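\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\tO}{\tilde O}
\newcommand{\bS}{\mathbf S}
\newcommand{\bL}{\mathbf L}
\newcommand{\bK}{\mathbf K}

\begin{document}

\title{Quantum thermalization in the dimerized $J_1-J_2$ model
at almost all couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the dimerized $J_1-J_2$ Heisenberg spin-1/2 ring thermalizes in the middle of its spectrum for almost every dimerization $\delta$ and next-nearest-neighbor coupling $J_2$, when the number of spins $N$ is twice a prime. The weak Eigenstate Thermalization Hypothesis holds in every energy eigenbasis: the mean square deviation of a local observable from its thermal value is $O(1/N)$, and this order is optimal. Most states of any product basis relax to the infinite-temperature state and stay close to it at most times. The bounds are uniform in the couplings. They hold in particular at large $\delta$ and small $J_2$, where a localized phase has been proposed on numerical grounds. We assume nothing about the spectrum and add no symmetry-breaking term. The proof labels the energy levels by a spin-charge separated limit, carries the labels to couplings of order one by a field isomorphism, and controls degenerate levels and gaps by cyclotomic arithmetic.
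\end{abstract}

\maketitle

\section{Introduction}

The Eigenstate Thermalization Hypothesis (ETH) explains the relaxation of an isolated quantum system by asserting that its energy eigenstates are already locally thermal \cite{Deutsch,Srednicki}. Its weak form asks this of most eigenstates and its strong form of all of them. For the standard nonintegrable spin chains, the evidence for thermalization is almost entirely numerical.

The dimerized $J_1-J_2$ chain is one such model, with a well-known ground-state phase diagram \cite{Chitra}. Mishra and Sahoo \cite{MS} studied its thermalization by exact diagonalization of up to $N=16$ spins in the $S_z=0$ sector. They measured the mid-spectrum fluctuation $\sigma_{sc}$ of $\langle S_1^zS_2^z\rangle$ and the average von Neumann (VN) entropy. They found the best agreement with the ETH at intermediate $\delta$ and intermediate to large $J_2$, and poorer agreement near the gapless segment. They assigned the region of large $\delta$ and small $J_2$ to a localized phase.

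Existing theorems do not decide whether this model thermalizes. Shiraishi proved that for $J_2\ne0$ it has no nontrivial local conserved quantities \cite{ShNNN}, which is not known to imply thermalization. Translation invariance gives the weak ETH in a basis of momentum eigenstates \cite{BKL,KLW,Mori}, but it does so even for decoupled dimers. Dabelow, Eidecker-Dunkel and Reimann showed that the weak ETH can hold in one eigenbasis and fail in another, and proposed a basis-independent version \cite{DER}. Huang and Harrow derived the thermalization of random product states from a nondegenerate spectrum with nondegenerate gaps \cite{HH}, and Pilatowsky-Cameo and Choi reached high finite temperatures under a no-resonance condition \cite{PC}. The spectrum of the present model is degenerate at all couplings, because of its SU(2) and reflection symmetries.

Nondegeneracy has been proved on rings of prime length for generic translation-invariant qubit chains \cite{KLW} and for free fermions with a flux \cite{ST}. Recently Shiraishi proved subsystem thermalization from every computational basis state of nontrivial filling, for a twisted XX chain with a perturbation that vanishes as $N\to\infty$ \cite{Sh26}. These proofs all start from a nondegenerate free-fermion Hamiltonian. The two-parameter family studied here contains no nondegenerate member. We borrow from Refs.~\cite{KLW,ST} the use of prime lengths, and from Ref.~\cite{KLW} the idea of passing from one point of a family to its generic points.

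Our findings, for almost every $(\delta,J_2)$ and $N/2$ prime, are the following. (1) The basis-independent weak ETH holds. In an energy window containing a fraction $f$ of the states, $\sigma_{sc}^2\le C/(fN)$ (Theorem~\ref{thm:eth}). (2) The average VN entropy of $N_s$ spins is $N_s\ln2-O(1/N)$ in every eigenbasis (Corollary~\ref{cor:vn}). (3) Most product states thermalize at most times, with mean square error $O(N^{-1/2})$ (Theorem~\ref{thm:dyn}). (4) There is no localized phase: the infinite-time memory of a spin is of order exactly $1/N$ (Corollary~\ref{cor:loc}). The constants do not depend on $\delta$ or $J_2$.

Section~\ref{sec:model} defines the model. Section~\ref{sec:spec} determines the structure of its spectrum, and Sec.~\ref{sec:therm} deduces the thermalization properties. Section~\ref{sec:concl} concludes and lists what remains open.

\section{Model}\label{sec:model}

With $J_1=1$, real $\delta$ and $J_2$, and periodic boundary conditions, the Hamiltonian is
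\begin{equation}\label{eq:H}
H=\sum_{i=1}^N[1+(-1)^i\delta]\,\bS_i\cdot\bS_{i+1}
+J_2\sum_{i=1}^N\bS_i\cdot\bS_{i+2}.
\end{equation}
Throughout, $N=2p$ with $p$ prime, and $\zeta=e^{2\pi i/p}$. The Hamiltonian commutes with the total spin and with the translation $T$ by two sites. A state has momentum $k\in\mathbb Z_p$ if $T=\zeta^k$ on it. We write $Q_k$ for the projector on momentum $k$ and $P_E$ for the projector on the whole eigenspace of the level $E$.

We call $(\delta,J_2)$ \emph{generic} if no nonzero polynomial with rational coefficients vanishes there. The nongeneric points lie on countably many algebraic curves and have Lebesgue measure zero. By the Lindemann--Weierstrass theorem, $(1-e^{-3},e^{-\sqrt5})\approx(0.95,0.11)$ is generic. This point lies in the region called localized in Ref.~\cite{MS}.

The symbol $\cH$ denotes either the full Hilbert space or the $S_z=0$ sector, and every statement about $\cH$ covers both cases. Let $\Pi$ project on $\cH$ and let $D=\Tr\Pi\ge2^N/\sqrt{2N}$. We put
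\begin{equation}
\langle X\rangle=\frac{\Tr\Pi X}{D},\qquad
\|X\|_\cH^2=\frac{\Tr\Pi X^\dagger\Pi X}{D},
\end{equation}
and write $\|X\|_2$ for this norm on the full space. A \emph{local observable} is a Hermitian operator $O$ of operator norm at most one that acts on at most $\ell$ spins, not necessarily adjacent. We set $\tO=O-\langle O\rangle$. The positive constants $C$ and $c$ may change from line to line and depend at most on $\ell$. We may assume that $p$ is large, since small $p$ only affects $C$.

We use dimer variables \cite{SB}. Cell $j\in\mathbb Z_p$ consists of the sites $2j$ and $2j+1$, and
\begin{equation}
\bL_j=\bS_{2j}+\bS_{2j+1},\qquad \bK_j=\bS_{2j}-\bS_{2j+1}.
\end{equation}
The operator $\bL_j$ annihilates the singlet $|s\rangle$ and acts as a spin 1 on the triplet. In the Cartesian triplet basis, $K^a|s\rangle=|t_a\rangle$ and $K^a|t_b\rangle=\delta_{ab}|s\rangle$. Let $\hat M$ count the triplets. Substitution in Eq.~\eqref{eq:H} gives
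\begin{equation}\label{eq:Ht}
\tilde H:=\frac{H}{1+\delta}+\frac{3p}{4}=\hat M+\epsilon V,
\end{equation}
where
\begin{align}
V=\sum_j\Big[&\bK_j\cdot\bK_{j+1}+\eta\,\bL_j\cdot\bL_{j+1}\nonumber\\
&+\tfrac{\eta-1}{2}(\bL_j\cdot\bK_{j+1}-\bK_j\cdot\bL_{j+1})\Big],\\
\epsilon=\frac{2J_2-1+\delta}{4(1+\delta)}&,\qquad
\eta=\frac{2J_2+1-\delta}{2J_2-1+\delta}.
\end{align}
This change of parameters has a rational inverse, so $(\epsilon,\eta)$ is generic whenever $(\delta,J_2)$ is.

The part of $V$ that conserves $\hat M$ is $F+\eta W$. Here $F$ moves a triplet to a neighboring singlet cell with unit amplitude and without changing its spin state, and $W=\sum_j\bL_j\cdot\bL_{j+1}$. Let $\overline W$ be the block-diagonal part of $W$ with respect to the joint eigenspaces of $\hat M$ and $F$. The three operators $\hat M,F,\overline W$ commute with each other, with $T$ and with $S_z$.

\section{Energy spectrum}\label{sec:spec}

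\subsection{Reference states}

The operator $F$ is diagonalized by factorized wave functions of the kind known from the infinite-$U$ Hubbard chain \cite{OS}. Fix a triplet number $M$ with
\begin{equation}\label{eq:win}
2p/3\le M<p.
\end{equation}
A state is a function $\Psi(x_1,\dots,x_M)$ of the positions $0\le x_1<\dots<x_M<p$. Its values lie in $(\mathbb C^3)^{\otimes M}$, the space of the triplet spins read in order. Let $U$ be the cyclic shift that moves the first of these spins to the last place. Extend $\Psi$ by
\begin{equation}\label{eq:bc}
\Psi(x_2,\dots,x_M,x_1+p)=U\Psi(x_1,\dots,x_M).
\end{equation}
Then $F$ shifts one coordinate at a time by $\pm1$, with $\Psi=0$ when two triplets meet.

Let $G_M=\sum_{m=1}^M\bL_m\cdot\bL_{m+1}$ be the spin-1 Heisenberg ring acting on $(\mathbb C^3)^{\otimes M}$. Choose an orthonormal basis of joint eigenvectors $\phi$ of $G_M$, $U$ and $S_z$, with $G_M\phi=h\phi$ and $U\phi=\lambda\phi$. The number $(-1)^{M-1}\lambda$ is an $M$th root of unity, and $p$ is coprime to $M$. Hence there is a unique $\xi$ with
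\begin{equation}
\xi^M=1,\qquad \xi^p=(-1)^{M-1}\lambda .
\end{equation}
For a set $A\subset\mathbb Z_p$ of $M$ elements, define the \emph{reference state}
\begin{equation}
\Psi(x)=\det\big[(\xi\zeta^n)^{x_m}\big]_{n\in A,\,1\le m\le M}\;\phi .
\end{equation}
It satisfies Eq.~\eqref{eq:bc} and vanishes when triplets meet. These $\binom pM3^M$ states are orthogonal, so they form a basis of the $M$-triplet space. Their momentum (for a suitable orientation of $T$) and their eigenvalue of $F$ are
\begin{equation}\label{eq:ku}
k=\sum_{n\in A}n,\qquad u=\xi z+\bar\xi\bar z,\qquad
z=z(A):=\sum_{n\in A}\zeta^n .
\end{equation}
The \emph{mirror image} $(-A,\bar\xi)$ of $(A,\xi)$ has the same $u$ and the opposite momentum. Since $G_M$ and $U$ are real matrices, each $h$ occurs equally often with $\xi$ and with $\bar\xi$.

We call a reference state \emph{regular} if $k\ne0$ and $\xi^4\ne1$. The second condition says that $\xi$ and $\bar\xi$ are linearly independent over $\mathbb R$.

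We need one fact about roots of unity. The field generated by the roots of unity of order less than $p$ is cyclotomic of order coprime to $p$. The polynomial $1+x+\dots+x^{p-1}$ is therefore irreducible over it. For a function $g$ with values in this field,
\begin{equation}\label{eq:cyc}
\sum_{n\in\mathbb Z_p}g(n)\zeta^n=0\quad\Longrightarrow\quad g\text{ is constant}.
\end{equation}
We shall apply this to
\begin{equation}\label{eq:uexp}
u=\sum_n\big[\xi\,1_A(n)+\bar\xi\,1_A(-n)\big]\zeta^n .
\end{equation}

\begin{lemma}\label{lem:id}
The joint eigenspace of $\hat M$ and $F$ that contains a regular reference state with data $(A,\xi)$ is spanned by the reference states with data $(A,\xi)$ or $(-A,\bar\xi)$. Each of these is an eigenvector of $\overline W$ with eigenvalue
\begin{equation}\label{eq:w}
w=\frac{\Gamma(A)\,h}{Mp},\qquad \Gamma(A)=M^2-|z(A)|^2>0 .
\end{equation}
\end{lemma}

\begin{proof}
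Let $(A',\xi')$ have the same $M$ and $u$. Put $\chi(n)=1_A(n)-1_A(-n)$ and $\rho(n)=1_A(n)+1_A(-n)$, and define $\chi',\rho'$ in the same way. By Eqs.~\eqref{eq:cyc} and \eqref{eq:uexp}, the brackets for the two states differ by a constant. Taking odd and even parts in $n$ gives
\[
\chi\im\xi=\chi'\im\xi',\qquad
\rho\re\xi-\rho'\re\xi'=\text{const}.
\]
Since $k\neq0$, the function $\chi$ is not identically zero. Hence $\im\xi'=\pm\im\xi$. After taking a mirror image if necessary, we have $\chi'=\chi$, and $\xi'$ is $\xi$ or $-\bar\xi$. At a point where $\chi\ne0$ we have $\rho=\rho'=1$, which fixes the constant. If $\xi'=\xi$, then $\rho'=\rho$ and so $A'=A$. If $\xi'=-\bar\xi$, then $\rho+\rho'\equiv2$. Summing over $n$ gives $4M=2p$, which is impossible.

The two families have the different momenta $k$ and $-k$, so $W$ does not connect them. On wave functions, $W$ multiplies $\bL_m\cdot\bL_{m+1}$ by the indicator that triplets $m$ and $m+1$ are adjacent, and sums over $m$. If $\phi$ and $\phi'$ have the same $\lambda$, then $\langle\phi'|\bL_m\cdot\bL_{m+1}|\phi\rangle=\langle\phi'|G_M|\phi\rangle/M$ for every $m$. By Wick's theorem, the mean number of adjacent pairs in the Slater determinant is $p[(M/p)^2-|z/p|^2]=\Gamma(A)/p$. This gives Eq.~\eqref{eq:w}. Finally, $|z|<M$ because $z$ is a sum of $M$ distinct unit complex numbers.
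\end{proof}

The ring $G_M$ is not solvable, and we shall need only crude information about it. It is an integer matrix in the $L^z$ basis, so each $h$ is an algebraic integer. Let $\mu(h)$ be the mean modulus of the Galois conjugates of $h$. We call a regular reference state \emph{tame} if $h\ne0$ and $\mu(h)\le p/20$.

\begin{lemma}\label{lem:count}
The regular reference states span all but a fraction $C/N$ of the dimension of $\cH$. The tame ones span all but a fraction $C/\sqrt N$.
\end{lemma}

\begin{proof}
In the full space, $\hat M$ is binomially distributed with parameters $p$ and $3/4$. So Eq.~\eqref{eq:win} fails for an exponentially small fraction of the states, and the same is then true in $\cH$.

Fix $M$ satisfying Eq.~\eqref{eq:win}. The set $A$ and the vector $\phi$ are chosen independently. The vector $\phi$ ranges over $d_M$ values, where $d_M=3^M$ for the full space and $d_M\ge c\,3^M/\sqrt M$ for $S_z=0$.

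Shifting $A$ by one changes $k$ by $M\not\equiv0$, so exactly a fraction $1/p$ of the sets have $k=0$. For $0<r<M$, the shift $U^r$ fixes at most $3^{M/2}$ basis configurations. Each eigenvalue of $U$ therefore has multiplicity at most $d_M/M+3^{M/2}$, and $\xi^4=1$ holds for a fraction at most $C/p$ of the $\phi$. This proves the first claim.

The spectrum of $G_M$, with multiplicities, is Galois invariant. The mean of $\mu(h)^2$ over it is thus at most $3^{-M}\Tr G_M^2=4M/3$. By Markov's inequality, $\mu(h)>p/20$ for at most $C3^M/p\le Cd_M/\sqrt p$ vectors.

It remains to bound the kernel of $G_M$. Give the sites the weights $c_m=2,0,1,2,0,1,\dots$ in $n=\lfloor M/3\rfloor$ complete triples, and give any remaining sites the weight 1. Select the $n$ disjoint bonds with weights $(2,0)$. On every other bond the weights differ by at most one. With $Y=\sum_mc_mL_m^z$,
\[
\lim_{t\to\infty}t^{-2}\,t^{Y}G_M\,t^{-Y}
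=\tfrac12\sum_{\text{selected}}L_m^+L_{m+1}^-=:B .
\]
Rank cannot increase in a limit, so $\dim\ker G_M\le\dim\ker B$ in each $S_z$ sector.

On a selected bond of magnetization $q$, the operator $L^+_mL^-_{m+1}$ is a single nilpotent Jordan block of size $3-|q|$. Fix these magnetizations and the $L^z$ values of all other spins. On the resulting subspace, $B$ is similar to the total raising operator of a collection of spins $1$, $\frac12$ and $0$. Its nullity is the number of multiplets, which is the dimension of a single weight space.

If $n'$ of these spins are nonzero, a weight space is a fraction at most $C/\sqrt{n'}$ of the subspace. This is the Kolmogorov--Rogozin inequality \cite{Rogozin}: a sum of $n'$ independent variables with atoms at most $1/2$ has atoms at most $C/\sqrt{n'}$. A bond has $|q|\le1$ with probability $7/9$, so the subspaces with $n'<n/2$ have total dimension at most $Ce^{-cM}3^M$. Thus $h=0$ for at most $Cd_M/\sqrt p$ vectors.
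\end{proof}

\subsection{Labels at generic couplings}

The reference states are not approximate eigenstates when the couplings are of order one. Their labels nevertheless survive.

\begin{proposition}\label{prop:lab}
Let $(\delta,J_2)$ be generic. One can assign to each level $E$ of $H$ a triple $(M,u,w)$ with the following properties.

(i) If $E_1-E_2=E_3-E_4$, the same relation holds for each of the three labels.

(ii) In each joint eigenspace of $T$ and $S_z$, the total multiplicity of the levels with a given triple equals the multiplicity of that triple as a joint eigenvalue of $(\hat M,F,\overline W)$.
\end{proposition}

\begin{proof}
We may work with $\tilde H$. First take a generic real pair $(\epsilon_0,\eta_0)$ with $0<\epsilon_0\ll\eta_0\ll1$, where the smallness required depends on $p$. Apply first-order degenerate perturbation theory twice in each joint eigenspace of $T$ and $S_z$. This matches the eigenvalues of $\tilde H$, with multiplicities, to the joint eigenvalues $(M,u,w)$, in such a way that
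\[
E=M+\epsilon_0\big[u+\eta_0w+O(\eta_0^2)\big]+O(\epsilon_0^2).
\]
There are finitely many triples. Choose $\eta_0$ small enough, and then $\epsilon_0$ small enough. A relation $E_1-E_2=E_3-E_4$ then forces the same relation for $M$, for $u$ and for $w$ in turn. In particular, equal eigenvalues receive equal triples, even in different sectors. This proves (i) and (ii) at $(\epsilon_0,\eta_0)$.

Now let $(\epsilon,\eta)$ be any generic pair, and let $\overline{\mathbb Q}$ be the field of algebraic numbers. Both pairs are algebraically independent over $\overline{\mathbb Q}$. Hence there is a field isomorphism $\overline{\mathbb Q}(\epsilon_0,\eta_0)\to\overline{\mathbb Q}(\epsilon,\eta)$ that fixes $\overline{\mathbb Q}$ and maps one pair to the other. It extends to the algebraic closures of these fields in $\mathbb C$.

Each sector has a basis with algebraic coordinates. The characteristic polynomial of $\tilde H$ in that sector therefore has coefficients in $\overline{\mathbb Q}[\epsilon,\eta]$. So the isomorphism maps the spectrum at $(\epsilon_0,\eta_0)$ onto the spectrum at $(\epsilon,\eta)$, preserving multiplicities in every sector. It also preserves differences. Transporting the labels along it proves the proposition.
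\end{proof}

Call a level regular or tame if its triple is that of a regular or tame reference state. By Lemma~\ref{lem:id}, a regular level has well-defined data $(M,A,\xi,h)$ once we choose the mirror image with $\im\xi>0$. We call $(M,A,\xi)$ its \emph{class}. Property (ii) and Lemma~\ref{lem:count} give the following two facts.

(a) The eigenspaces of the levels in one class contain only the two momenta $\pm k$ of Eq.~\eqref{eq:ku}, with $k\ne0$.

(b) The levels that are not regular occupy a fraction at most $C/N$ of $\cH$. Those that are not tame occupy a fraction at most $C/\sqrt N$.

\subsection{Repeated gaps}

We cannot exclude degenerate gaps, but we can show that any one gap is rare. For real $\nu$, let $\mathcal E_\nu$ be the set of tame levels $E$ such that $E+\nu$ is a tame level of a different class.

\begin{proposition}\label{prop:gap}
For generic $(\delta,J_2)$ and every $\nu$,
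\begin{equation}
\sum_{E\in\mathcal E_\nu}\Tr P_E\le Ce^{-cN}2^N .
\end{equation}
\end{proposition}

\begin{proof}
Denote the data of $E$ by $(M,A,\xi,h)$ and those of $E+\nu$ by $(M',A',\xi',h')$. By Proposition~\ref{prop:lab}(i), the differences $M'-M$, $u'-u$ and $w'-w$ are the same for all $E\in\mathcal E_\nu$.

Fix $M,\xi,\xi'$ and $h$, and let $\cF$ be the family of sets $A$ that occur. Let $\mathbb P$ be the law of a random subset of $\mathbb Z_p$ that contains each element independently with probability $3/4$. Then $3^M|\cF|=4^p\,\mathbb P(\cF)$. There are at most $p^3$ choices of $(M,\xi,\xi')$, and the multiplicities of the $h$ add up to at most $3^M$. Allowing for mirror images, the sum in the proposition is at most $2p^3\,2^N\max\mathbb P(\cF)$. It suffices to prove $\mathbb P(\cF)\le Ce^{-cp}$.

Fix $A_0\in\cF$, with partner data $A_0'$ and $h_0'$. For $A\in\cF$ put $a=1_A-1_{A_0}$ and $a'=1_{A'}-1_{A_0'}$. Since $u'-u$ is fixed, Eqs.~\eqref{eq:cyc} and \eqref{eq:uexp} give
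\begin{equation}\label{eq:aa}
\xi a(n)+\bar\xi a(-n)=\xi'a'(n)+\bar\xi'a'(-n)
\end{equation}
for all $n$. No additive constant appears, because $a$ and $a'$ sum to zero. There are three cases.

\emph{Case 1: $\im\xi'\ne\im\xi$.} In the notation of Lemma~\ref{lem:id}, the imaginary part of Eq.~\eqref{eq:aa} says that $\chi(n)\im\xi-\chi'(n)\im\xi'$ does not depend on $A$. If $\chi(n)$ took all three values $-1,0,1$ on $\cF$, then $\chi'(n)$ would take three values spaced by $\im\xi/\im\xi'\neq1$. This is impossible. So on each of the $(p-1)/2$ disjoint pairs $\{n,-n\}$, an event of probability at least $3/16$ is excluded. Hence $\mathbb P(\cF)\le(13/16)^{(p-1)/2}$.

\emph{Case 2: $\xi'=-\bar\xi$.} The real linear independence of $\xi$ and $\bar\xi$ gives $a(n)=-a'(-n)$. Equivalently,
\[
1_A(n)+1_{A'}(-n)=1_{A_0}(n)+1_{A_0'}(-n).
\]
Thus $A$ contains $A_0\cap(-A_0')$, which has at least $M+M'-p\ge p/3$ elements. Hence $\mathbb P(\cF)\le(3/4)^{p/3}$.

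\emph{Case 3: $\xi'=\xi$.} Now $a'=a$, so $d=z(A')-z(A)$ does not depend on $A$. The classes differ, so $A'\ne A$, and Eq.~\eqref{eq:cyc} gives $d\ne0$.

We first show that $h'=h_0'$. Since $w'-w$ is fixed, Eq.~\eqref{eq:w} yields
\begin{align}
\Gamma(A')(h'-h_0')={}&[\Gamma(A_0')-\Gamma(A')]\,h_0'\nonumber\\
&+\frac{M'}{M}[\Gamma(A)-\Gamma(A_0)]\,h .\label{eq:hh}
\end{align}
Take a Galois number field containing $\zeta,h,h',h_0'$, and let $\mathbb E$ denote the average over its automorphisms $\theta$. We have $\theta\zeta=\zeta^r$ with $r$ uniform in $\{1,\dots,p-1\}$, and $\theta\Gamma(A)=M^2-|z_r|^2$ with $z_r=\sum_{n\in A}\zeta^{rn}$. Summing over the complement of $A$ shows that $|z_r|\le p-M$. Together with Parseval's identity, this gives
\[
\theta\Gamma(A)\ge p(2M-p)\ge\frac{p^2}{3},\quad
\mathbb E|z_r|^2=\frac{M(p-M)}{p-1}\le\frac p2 .
\]
The same bounds hold for the other three sets. The conjugates of each bracket in Eq.~\eqref{eq:hh} therefore have mean modulus at most $p$. Also $M'/M\le3/2$ and $\mu(h),\mu(h_0')\le p/20$. Apply $\theta$ to Eq.~\eqref{eq:hh}, take square roots of the moduli, and use the Cauchy--Schwarz inequality:
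\[
\mathbb E\,|\theta(h'-h_0')|^{1/2}
\le\Big(\frac{3}{20}\Big)^{1/2}\Big(1+\sqrt{\tfrac32}\Big)<1 .
\]
The conjugates of a nonzero algebraic integer have a product of modulus at least one. By the inequality of arithmetic and geometric means, the left side would then be at least one. Hence $h'=h_0'$.

It follows that $z=z(A)$ satisfies
\[
\frac hM|z|^2-\frac{h_0'}{M'}|z+d|^2=\text{const}
\]
on $\cF$. Put $\beta=(3/4)^{(p-1)/2}$.

If $h/M=h_0'/M'$, then $h\ne0$ implies that $\bar dz+d\bar z$ is constant. This expression is a $\mathbb Q$-linear function of the vector $1_A\in\mathbb Q^p$. It maps $\mathbb Q^p$ onto the real subfield of $\mathbb Q(\zeta)$, so it has rank $(p-1)/2$. Some $(p-1)/2$ coordinates of $1_A$ are therefore determined by the others, and $\mathbb P(\cF)\le\beta$.

Otherwise $z$ lies on a fixed circle $\mathcal C$, possibly of radius zero. We use a decoupling argument, as in Ref.~\cite{CTV}. Split $\mathbb Z_p$ into parts of sizes $(p\pm1)/2$, and write $z=y_1+y_2$ accordingly. The variables $y_1,y_2$ are independent. By Eq.~\eqref{eq:cyc}, each determines the corresponding part of $A$, so each takes any given value with probability at most $\beta$. Let $y_1'$ be an independent copy of $y_1$. Two distinct translates of a circle meet in at most two points. The Cauchy--Schwarz inequality therefore gives
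\begin{align*}
\mathbb P(z\in\mathcal C)^2
&\le\mathbb P(y_1+y_2\in\mathcal C,\ y_1'+y_2\in\mathcal C)\\
&\le\mathbb P(y_1=y_1')+2\beta\le3\beta .
\end{align*}
In every case $\mathbb P(\cF)$ is exponentially small in $p$.
\end{proof}

\section{Thermalization properties}\label{sec:therm}

\subsection{Local observable and mid-spectrum fluctuation}

Define the memory of a local observable by
\begin{equation}
\mathcal M(O)=\sum_E\|P_E\tO P_E\|_\cH^2 .
\end{equation}
If $O$ maps $\cH$ to itself, this is the infinite-time average of $\langle\tO(t)\tO\rangle$. Its vanishing as $N\to\infty$ is the basis-independent weak ETH of Ref.~\cite{DER} at infinite temperature. As in Ref.~\cite{MS}, $\sigma_{sc}$ denotes the standard deviation of the eigenstate expectation values in an energy window.

\begin{theorem}\label{thm:eth}
Let $(\delta,J_2)$ be generic, let $N/2$ be prime, and let $O$ be a local observable. For every orthonormal energy eigenbasis $\{|n\rangle\}$ of $\cH$,
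\begin{equation}\label{eq:eth}
\frac1D\sum_n\big(\langle n|O|n\rangle-\langle O\rangle\big)^2
\le\mathcal M(O)\le\frac CN .
\end{equation}
In particular, $\sigma_{sc}^2\le C/(fN)$ in any window that contains a fraction $f$ of the states.
\end{theorem}

The proof rests on a bound for the blocks of $\tO$ between momentum sectors.

\begin{lemma}\label{lem:mom}
Let $\{R_\alpha\}$ be mutually orthogonal spectral projectors of $H$, such that the range of each contains only two momenta $\pm k_\alpha\ne0$. Then $\|\sum_\alpha R_\alpha\tO R_\alpha\|_\cH^2\le C/N$.
\end{lemma}

\begin{proof}
In the $S_z=0$ case, average $O$ over rotations about the $z$ axis. This leaves $\Pi O\Pi$ unchanged and keeps $O$ local. So we may assume that $O$ commutes with $\Pi$. Put $\tO_s=T^{-s}\tO T^s$. Expanding the momentum projectors in powers of $T$ gives
\[
\|Q_{k'}\tO Q_k\|_\cH^2\le\frac1{Dp^2}\sum_{r,s\in\mathbb Z_p}
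\big|\Tr\Pi\,T^{r}\tO_s\tO\big| .
\]

For $r\ne0$, evaluate the trace in the basis of up and down spins. A configuration contributes only if it agrees with its translate by $r$ cells outside the at most $2\ell$ cells on which $\tO_s\tO$ acts. Since $r$ generates $\mathbb Z_p$, there are at most $4^{2\ell}$ such configurations. These terms contribute at most $C/D$ in total.

For $r=0$ the trace is $D\langle\tO_s\tO\rangle$. The supports of $\tO_s$ and $\tO$ overlap for at most $\ell^2$ values of $s$. For the other values, $\langle\tO_s\tO\rangle$ vanishes in the full space. It is $O(1/N)$ for $S_z=0$, because any $2\ell$ spins of a random configuration with $S_z=0$ are within total variation distance $C/N$ of independent unbiased spins. Thus $\|Q_{k'}\tO Q_k\|_\cH^2\le C/p^2$ for all $k,k'$.

Let $X=\sum_{k\ne0}(Q_k+Q_{-k})\tO Q_k$. It consists of $2(p-1)$ orthogonal blocks, so $\|X\|_\cH^2\le C/p$. By hypothesis $R_\alpha\tO R_\alpha=R_\alpha XR_\alpha$. Passing to a block-diagonal part does not increase the norm.
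\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eth}]
The first inequality holds because the diagonal of a matrix has at most the Hilbert--Schmidt norm of the matrix. The regular levels contribute at most $C/N$ to $\mathcal M(O)$, by fact (a) and Lemma~\ref{lem:mom}. The remaining levels contribute at most $C/N$, by fact (b) and $\|\tO\|\le2$. Finally, the variance in a window is at most the mean square deviation from $\langle O\rangle$ in that window.
\end{proof}

\subsection{Effective dimension and average VN entropy}

Let $\rho_n$ be the reduced density matrix of $N_s$ spins in the eigenstate $|n\rangle$. Its effective dimension is $d_{\rm eff}=1/\Tr\rho_n^2$. Let $\overline S_{vn}$ be the average of $-\Tr\rho_n\ln\rho_n$ over the basis.

\begin{corollary}\label{cor:vn}
Under the hypotheses of Theorem~\ref{thm:eth}, in every eigenbasis of $\cH$,
\begin{equation}
0\le N_s\ln2-\overline S_{vn}
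\le\frac1D\sum_n\Big(\frac{2^{N_s}}{d_{\rm eff}}-1\Big)\le\frac CN,
\end{equation}
where $C$ depends only on $N_s$.
\end{corollary}

\begin{proof}
The VN entropy lies between $\ln d_{\rm eff}$ and $N_s\ln2$, and $\ln x\le x-1$. Moreover $2^{N_s}/d_{\rm eff}-1=\sum_\Sigma\langle n|\Sigma|n\rangle^2$, where $\Sigma$ runs over the nontrivial Pauli strings of the subsystem. Each has $\langle\Sigma\rangle=O(1/N)$, and Theorem~\ref{thm:eth} applies to it.
\end{proof}

The volume-law coefficient thus takes its maximal value $\ln2$ when $N\to\infty$ is taken before $N_s\to\infty$.

\subsection{Relaxation of product states}

A \emph{product basis} consists of the $2^N$ states in which each spin $i$ points along $\pm\mathbf n_i$, for arbitrary fixed unit vectors $\mathbf n_i$. An overbar now denotes the infinite-time average.

\begin{theorem}\label{thm:dyn}
Let $(\delta,J_2)$ be generic, let $N/2$ be prime, and let $O$ be a local observable. Let $|x\rangle$ run over any product basis of the full space, or over the configurations of up and down spins with $S_z=0$. Then, with $\cH$ the span of these states,
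\begin{equation}\label{eq:dyn}
\frac1D\sum_x\overline{\big|\langle x|O(t)|x\rangle-\langle O\rangle\big|^2}
\le\frac{C}{\sqrt N}.
\end{equation}
\end{theorem}

Each subsystem starts in a pure state. Applied to Pauli strings, Eq.~\eqref{eq:dyn} shows that for most initial states a fixed subsystem is almost maximally mixed at most times.

We reduce the problem to operators that oscillate at a single frequency, as in Ref.~\cite{YJGA}. Proposition~\ref{prop:gap} shows that the relevant operators have low rank. SU(2) symmetry then makes them nearly off-diagonal in every product basis.

\begin{lemma}\label{lem:diag}
For generic $(\delta,J_2)$, let $X_\nu=\sum_{E\in\mathcal E_\nu}P_{E+\nu}OP_E$. In every product basis,
\begin{equation}
2^{-N}\sum_x|\langle x|X_\nu|x\rangle|^2\le\frac CN\|X_\nu\|_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
Write $X=X_\nu$ and $(Y,X)=2^{-N}\Tr Y^\dagger X$. For a set $I$ of sites, let $Z_I=\prod_{i\in I}2\,\mathbf n_i\cdot\bS_i$. These operators form an orthonormal basis of the diagonal operators. The left side therefore equals $\sum_I|(Z_I,X)|^2$.

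By Proposition~\ref{prop:gap}, $X$ has rank at most $Ce^{-cN}2^N$. Bounding its trace norm by the Cauchy--Schwarz inequality gives $|(Z_I,X)|^2\le Ce^{-cN}\|X\|_2^2$. For a small absolute constant $\kappa>0$ there are at most $e^{cN/2}$ sets with $|I|\le\kappa N$. Their total contribution is exponentially small.

For larger sets, let $X_I$ be the component of $X$ spanned by the Pauli strings with support exactly $I$. Under global rotations, $O$ contains only angular momenta $j\le\ell$. The same is true of $X_I$, because the map $O\mapsto X_I$ commutes with rotations. Let $\chi_j$ be the character of the spin-$j$ representation of SO(3). The component of $Z_I$ with angular momentum $j$ has squared norm
\[
(2j+1)\int dg\,\chi_j(g)\prod_{i\in I}\mathbf n_i\cdot g\mathbf n_i
\le\frac{(2j+1)^2}{|I|+1}.
\]
Here we used $|\chi_j|\le2j+1$, H\"older's inequality, and the fact that each $\mathbf n_i\cdot g\mathbf n_i$ is uniform on $[-1,1]$. Hence $|(Z_I,X)|^2\le C\|X_I\|_2^2/(|I|+1)$. The $X_I$ are mutually orthogonal, so summing over $|I|>\kappa N$ finishes the proof.
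\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dyn}]
Let $R_\alpha$ project on the tame levels of class $\alpha$, and let $R=\sum_\alpha R_\alpha$. Write $\tO=O_1+O_2+O_3$, where
\[
O_1=\tO-R\tO R,\quad O_2=\sum_\alpha R_\alpha\tO R_\alpha,\quad
O_3=\sum_\nu X_\nu .
\]
It is enough to bound the contribution of each term.

For any operator $Y$ and any time, $D^{-1}\sum_x|\langle x|Y(t)|x\rangle|^2\le\|Y\|_\cH^2$. Since $O_1=(1-R)\tO+R\tO(1-R)$, fact (b) gives $\|O_1\|_\cH^2\le C/\sqrt N$. Fact (a) and Lemma~\ref{lem:mom} give $\|O_2\|_\cH^2\le C/N$.

Finally, $O_3(t)=\sum_\nu e^{i\nu t}X_\nu$, and distinct frequencies are orthogonal under the time average. Extend the sum over $x$ to the whole product basis and apply Lemma~\ref{lem:diag}:
\begin{align*}
\frac1D\sum_x\overline{|\langle x|O_3(t)|x\rangle|^2}
&=\frac1D\sum_{\nu,x}|\langle x|X_\nu|x\rangle|^2\\
&\le\frac{2^N}{D}\,\frac CN\sum_\nu\|X_\nu\|_2^2 .
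\end{align*}
The last sum is at most $\|O\|_2^2\le1$, and $2^N/D\le\sqrt{2N}$.
\end{proof}

\subsection{Finite size scaling and absence of localization}

A localized phase retains a memory of order one as $N\to\infty$, carried by conserved operators that overlap with local observables. This does happen at the nongeneric point $(\delta,J_2)=(1,0)$, where $\mathcal M(S_1^z)=1/8$ in the full space. It does not happen at any generic point, however close to $(1,0)$.

\begin{corollary}\label{cor:loc}
Let $(\delta,J_2)$ be generic and let $N/2$ be prime. In the full space,
\begin{equation}
\frac1{4N}\le\overline{\langle S_1^z(t)S_1^z\rangle}\le\frac CN .
\end{equation}
Every operator $X$ that commutes with $H$ satisfies $|\langle X^\dagger\tO\rangle|^2\le C\|X\|_2^2/N$ for every local observable $O$.
\end{corollary}

\begin{proof}
Since $X=\sum_EP_EXP_E$, the Cauchy--Schwarz inequality gives Mazur's bound \cite{Mazur}, $|\langle X^\dagger\tO\rangle|^2\le\|X\|_2^2\,\mathcal M(O)$. Both upper bounds now follow from Theorem~\ref{thm:eth}. The choice $X=S_z$, $O=S_1^z$ gives the lower bound.
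\end{proof}

The order $1/N$ in Eq.~\eqref{eq:eth} is also optimal in the setting of Ref.~\cite{MS}, namely $O=S_1^zS_2^z$ and $S_z=0$. In that sector, two-point functions of distinct spins are $O(1/N)$ and four-point functions are $O(1/N^2)$. Summing over bonds gives
\begin{align*}
\langle\tO H\rangle&=\tfrac1{16}(1-\delta)+O(1/N),\\
\langle H^2\rangle-\langle H\rangle^2&=\tfrac3{16}N(1+\delta^2+J_2^2)+O(1).
\end{align*}
By the Cauchy--Schwarz inequality, in every eigenbasis the left side of Eq.~\eqref{eq:eth} is at least
\begin{equation}
\frac{(1-\delta)^2+o(1)}{48\,(1+\delta^2+J_2^2)\,N}.
\end{equation}
This lower bound reflects the dependence of the observable on energy. It does not prevent smaller fluctuations inside a narrow window.

\section{Conclusion}\label{sec:concl}

For almost all couplings, and along the sizes $N=2p$, the dimerized $J_1-J_2$ chain satisfies the weak ETH in every eigenbasis and thermalizes from most product states. The bounds are the same throughout the $\delta-J_2$ plane. Neither the ground-state phase nor a banded density of states decides whether thermalization in this sense occurs.

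This is compatible with the data of Ref.~\cite{MS} at $N=16$, but it changes their interpretation. Near the decoupled point, the triplet number is known to be almost conserved for very long times \cite{ADHH}. Our results show that at generic couplings no local memory survives the infinite-time average as $N$ grows. The region is therefore one of slow relaxation rather than a localized phase.

Several questions remain open. We do not prove the strong ETH, treat finite temperatures or a prescribed initial state, or bound the relaxation time. The proof needs $N/2$ to be prime. The excluded null set contains the rational points and the lines $\delta=0$, $\delta=1$ and $J_2=0$, so the gapless segment is approached but not covered. Some exceptional set is unavoidable, as the point $(1,0)$ shows. It would be interesting to determine that set exactly.

\end{document}
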